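\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A Short Proof of the Dichotomy\\ for Generating Sets of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Zhuk's theorem that the number of generators of the $n$-th power of a finite algebra is either polynomially bounded or exponential in $n$.
The first case occurs exactly when some term operation stays surjective after any one of its variables is fixed to a suitable value.
\end{abstract}

\section{Main Results}

Throughout, $\mathbb A$ is a finite algebra with $k\ge 2$ elements (the one-element case is trivial), and $d(n)$ is the least size of a nonempty generating set of $\mathbb A^{n}$.
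The algebra has \emph{polynomially generated powers} (PGP) if $d(n)$ is bounded by a polynomial in $n$.
It has \emph{exponentially generated powers} (EGP) if there are $b>1$ and $C>0$ with $d(n)\ge Cb^{n}$ for all $n\ge 1$.

\begin{thm}[Zhuk \cite{Zhuk}]\label{dichotomy}
Every finite algebra has either PGP or EGP.
\end{thm}

For an operation $f\colon A^{s}\to A$ and a set $B\subseteq A$ put
$$f[i,B]=f(A,\ldots,A,B,A,\ldots,A),$$
with $B$ in the $i$-th place, and write $f[i,c]$ for $f[i,\{c\}]$.
We call $f$ a \emph{generalized Hubie operation}, or just a \emph{Hubie operation}, if for every $i$ there is $c_{i}\in A$ with $f[i,c_{i}]=A$.
The notion is taken from \cite{MZ}, except that we do not require $f$ to be idempotent.

A \emph{block} of a tuple is a maximal interval of coordinates on which the tuple is constant.
The algebra is \emph{$r$-switchable} if for every $n$ the tuples with at most $r+1$ blocks generate $\mathbb A^{n}$.
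We prove Theorem~\ref{dichotomy} in the following form. It also contains the stronger statement \cite[Theorem 7]{Zhuk} that an algebra without EGP is $r$-switchable for some $r$.

\begin{thm}\label{main}
If $\mathbb A$ has a Hubie term operation of arity $s$, then it is $(2s-2)$-switchable and has PGP.
If $\mathbb A$ has no Hubie term operation, then it has EGP.
\end{thm}

The only earlier proof of Theorem~\ref{dichotomy} known to us is the original one, on which \cite{CMMZ,ZhukQCSP} rely.
It obtains invariant relations of large arity from the failure of switchability, reshapes them by a pigeonhole argument and two rounds of identification of variables, and then counts their permuted copies.
Dividing the cases as in Theorem~\ref{main} removes these constructions, and each case follows directly from the definition of a Hubie operation.

Switchability is due to Chen \cite{ChenPGP}, and induction on the number of blocks appears in \cite[Lemma 5]{Zhuk} as the choice of a minimal counterexample.
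Idempotent Hubie operations with $c_{1}=\dots=c_{s}$ were used by Chen \cite{ChenColl} to obtain collapsibility, a special form of PGP; pointed cube terms \cite{KKS} are a related sufficient condition.
Our lower bound has a precedent in Wiegold's dichotomy for semigroups \cite{Wiegold}, where exponential growth comes from non-surjective translations (see the exposition in \cite{Martin}).
What appears to be new is that a Hubie term operation is necessary for PGP in every finite algebra.

Section~2 contains the whole proof of Theorems~\ref{dichotomy} and~\ref{main}.
The remaining sections are complements. The first makes the base of the exponent independent of $k$.

\begin{thm}\label{base}
Suppose $\mathbb A$ has EGP. Then $d(n)\ge 2^{n-2k}$ for every $n$.
\end{thm}

A two-element set without operations shows that the base $2$ is optimal.
The bound stated in \cite{Zhuk} is $2^{n/2-2k}$, although the count made there gives the order $2^{n}/\sqrt{n}$.

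Finally, we recover the two criteria of \cite{Zhuk}.
Let $D_{A,m}$ consist of all $(a_{1},\ldots,a_{2m})\in A^{2m}$ with $a_{2i-1}=a_{2i}$ for some $i$.
A \emph{cover} is a pair $(\alpha,\beta)$ of proper subsets of $A$ whose union is $A$.
An operation $f$ is \emph{$\alpha\beta$-projective} if there is $i$ with $f[i,\alpha]\subseteq\alpha$ and $f[i,\beta]\subseteq\beta$.

\begin{thm}[Zhuk \cite{Zhuk}]\label{pairs}
$\mathbb A$ has EGP if and only if there is no $m\ge k$ for which $D_{A,m}$ generates $\mathbb A^{2m}$.
\end{thm}

\begin{thm}[Zhuk \cite{Zhuk}]\label{idempotent}
An idempotent algebra $\mathbb A$ has EGP if and only if, for some cover $(\alpha,\beta)$, all its basic operations are $\alpha\beta$-projective.
\end{thm}

\section{Proof of Theorem 1 and Theorem 2}

\begin{lem}\label{upper}
Suppose $\mathbb A$ has a Hubie term operation $f$ of arity $s$.
Then $\mathbb A^{n}$ is generated by the tuples with fewer than $2s$ blocks, and $d(n)\le (kn)^{2s-1}$.
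\end{lem}

\begin{proof}
Let $\gamma\in A^{n}$ have $m\ge 2s$ blocks, with values $a_{1},\ldots,a_{m}$.
Since $f$ is surjective, we can write $a_{j}=f(b_{j,1},\ldots,b_{j,s})$ for every $j$.
Since $f[i,c_{i}]=A$, we can choose the preimages of $a_{2i-1}$ and $a_{2i}$ so that
$$b_{2i-1,i}=b_{2i,i}=c_{i}\qquad (i=1,\ldots,s).$$
Let $\gamma_{i}$ be the tuple that equals $b_{j,i}$ on the $j$-th block of $\gamma$, for every $j$.
Then $\gamma=f(\gamma_{1},\ldots,\gamma_{s})$.
Each $\gamma_{i}$ has fewer than $m$ blocks, because the blocks $2i-1$ and $2i$ have merged in it.
The first claim follows by induction on $m$.

A tuple is determined by the value and the last coordinate of each of its blocks, so at most $(kn)^{2s-1}$ tuples have fewer than $2s$ blocks.
\end{proof}

\begin{lem}\label{lower}
Suppose $\mathbb A$ has no Hubie term operation.
Then $d(n)\ge k^{-k}\left(\frac{k}{k-1}\right)^{n}$ for every $n$.
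\end{lem}

\begin{proof}
Let a nonempty set $X$ generate $\mathbb A^{n}$, and let $\gamma\in A^{n}$.
Then $\gamma=f(\delta_{1},\ldots,\delta_{s})$ for a term operation $f$ and some $\delta_{1},\ldots,\delta_{s}\in X$.
Since $f$ is not a Hubie operation, there are an index $i$ and a map $g\colon A\to A$ with $g(c)\notin f[i,c]$ for every $c\in A$.
But $\gamma(j)\in f[i,\delta_{i}(j)]$, so
$$\gamma(j)\neq g(\delta_{i}(j))\qquad (j=1,\ldots,n).$$
There are at most $|X|\cdot k^{k}$ possible pairs $(\delta_{i},g)$, and for each pair exactly $(k-1)^{n}$ tuples $\gamma$ satisfy these inequalities.
Hence $k^{n}\le |X|\cdot k^{k}(k-1)^{n}$.
\end{proof}

Lemmas~\ref{upper} and~\ref{lower} prove Theorem~\ref{main}, and with it Theorem~\ref{dichotomy}.

\section{The Base of the Exponent}

Let $h=f(g_{1}(\mathbf x_{1}),\ldots,g_{s}(\mathbf x_{s}))$, where $g_{1},\ldots,g_{s}$ are surjective and $\mathbf x_{1},\ldots,\mathbf x_{s}$ are disjoint lists of variables.
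Give the index $(i,j)$ to the $j$-th variable of $\mathbf x_{i}$.
When this variable is restricted, the arguments of $f$ other than the $i$-th still range independently over $A$. Therefore
\begin{equation}\label{composition}
h[(i,j),B]=f\bigl[i,g_{i}[j,B]\bigr].
\end{equation}

We call a nonempty set $B\subseteq A$ \emph{good} if there is a surjective term operation $f$ such that for every $i$ some $c\in A$ satisfies $B\subseteq f[i,c]$.
Such an $f$ is a \emph{witness} for $B$.
The next lemma adapts the classical argument that an automaton is synchronizing if every pair of its states can be merged \cite{Cerny}.

\begin{lem}\label{merge}
Suppose every two-element subset of $A$ is good. Then $\mathbb A$ has a Hubie term operation.
\end{lem}

\begin{proof}
A witness for $A$ is a Hubie operation, so it suffices to show that every nonempty $B\subseteq A$ is good. We use induction on $|B|$.
The identity operation is a witness for any singleton.
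If $|B|\ge 2$, take distinct $a,b\in B$ and a witness $f$ for $\{a,b\}$.
For every $i$ there is a set $B_{i}$ with $|B_{i}|<|B|$ and $B\subseteq f[i,B_{i}]$: one element suffices for both $a$ and $b$ and, as $f$ is surjective, one suffices for each remaining element of $B$.
By induction $B_{i}$ has a witness $g_{i}$.
The operation $f(g_{1}(\mathbf x_{1}),\ldots,g_{s}(\mathbf x_{s}))$ is surjective, and by~(\ref{composition}) it is a witness for $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{base}]
Since $d(n)\ge 1$, we may assume $n\ge k$.
By Lemmas~\ref{upper} and~\ref{merge}, some two-element set $B$ is not good.
Let a nonempty set $X$ generate $\mathbb A^{n}$.
Consider the $2^{n-k}$ tuples that begin with a fixed list of all elements of $A$ and have their other entries in $B$.
Write such a tuple as $\gamma=f(\delta_{1},\ldots,\delta_{s})$ with $f$ a term operation and $\delta_{1},\ldots,\delta_{s}\in X$.
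Then $f$ is surjective but is not a witness for $B$, so there are $i$ and $g\colon A\to B$ with $g(c)\notin f[i,c]$ for every $c$.
For $j>k$ the entry $\gamma(j)$ must be the element of $B$ other than $g(\delta_{i}(j))$.
Thus the pair $(\delta_{i},g)$ determines $\gamma$, and $2^{n-k}\le |X|\cdot 2^{k}$.
\end{proof}

\section{Criteria for EGP}

\begin{proof}[Proof of Theorem~\ref{pairs}]
If $\mathbb A$ does not have EGP, then it has a Hubie term operation, say of arity $s$.
The construction of Lemma~\ref{upper}, applied to single coordinates instead of blocks, shows that $D_{A,m}$ generates $\mathbb A^{2m}$ for every $m\ge s$.

Conversely, suppose $D_{A,m}$ generates $\mathbb A^{2m}$, where $m\ge k$, and let $\gamma\in A^{n}$ have at least $2m$ blocks.
Mark one block for each value that occurs in $\gamma$.
If the number of blocks is odd, set aside an unmarked block with an odd number; it exists because more than $k$ blocks have odd numbers.
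The remaining blocks split into pairs of adjacent blocks. Select $m$ of these pairs, including all that contain a marked block.
The $2m$ values of the selected blocks form a tuple $f(\delta_{1},\ldots,\delta_{s})$, where $f$ is a term operation and $\delta_{1},\ldots,\delta_{s}\in D_{A,m}$.
This gives a preimage under $f$ for each selected block. For any other block use the preimage of the marked block with the same value.
As in Lemma~\ref{upper}, these preimages define tuples $\gamma_{i}$ with $\gamma=f(\gamma_{1},\ldots,\gamma_{s})$.
Since $\delta_{i}\in D_{A,m}$, two adjacent blocks have merged in $\gamma_{i}$.
By induction $\mathbb A$ is $(2m-2)$-switchable, so it does not have EGP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{idempotent}]
For a fixed cover, the $\alpha\beta$-projective operations include the projections and are closed under composition.
None of them is a Hubie operation, since every $c\in A$ lies in $\alpha$ or in $\beta$.
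So if all basic operations are $\alpha\beta$-projective, then $\mathbb A$ has EGP by Lemma~\ref{lower}.

Now suppose that for every cover some basic operation is not $\alpha\beta$-projective.
We use the standard product $f*g=f(g(\mathbf x_{1}),\ldots,g(\mathbf x_{s}))$.
An idempotent operation $f$ is surjective and satisfies $B\subseteq f[i,B]$, so by~(\ref{composition})
$$(f*g)[(i,j),B]\supseteq f[i,B]\cup g[j,B].$$
Hence $f*g$ can be $\alpha\beta$-projective only if both $f$ and $g$ are.
There are finitely many covers, so a product of basic operations gives a term operation $f$ that is not $\alpha\beta$-projective for any cover.
Let $s$ be its arity, and put $F_{i}(B)=f[i,B]$.

Fix $i$. The sets $\{c\}\subseteq F_{i}(\{c\})\subseteq F_{i}^{2}(\{c\})\subseteq\cdots$ stabilize within $k$ steps, so $R(c)=F_{i}^{k}(\{c\})$ is the least set that contains $c$ and is closed under $F_{i}$.
Choose $c_{i}$ so that $\alpha=R(c_{i})$ is maximal under inclusion, and put $\beta=\bigcup_{c\notin\alpha}R(c)$.
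Then $\alpha\cup\beta=A$, both sets are closed under $F_{i}$, and $c_{i}\notin\beta$ by maximality.
By the choice of $f$, the pair $(\alpha,\beta)$ is not a cover. Therefore $F_{i}^{k}(\{c_{i}\})=\alpha=A$.

Let $h=f*\dots*f$ with $sk$ factors.
Its variables are indexed by the words $w=(i_{1},\ldots,i_{sk})$ over $\{1,\ldots,s\}$, and $h[w,B]=F_{i_{1}}(\cdots F_{i_{sk}}(B)\cdots)$ by~(\ref{composition}).
In every word $w$ some letter $i$ occurs at least $k$ times.
All the maps $F_{j}$ are monotone and satisfy $B\subseteq F_{j}(B)$, so $h[w,c_{i}]\supseteq F_{i}^{k}(\{c_{i}\})=A$.
Thus $h$ is a Hubie operation, and by Lemma~\ref{upper} the algebra does not have EGP.
\end{proof}

\end{document}
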